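\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AER}{\forall\exists\R}
\newcommand{\IN}{\mathsf{IN}}
\newcommand{\OUT}{\mathsf{OUT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The Complexity of Subspace Choosability in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place a $k$-dimensional subspace over a field $\F$ on each vertex of a graph. The graph is {\em $k$-subspace choosable} over $\F$ if, however this is done, one can pick a nonzero vector from each subspace so that the two ends of every edge are orthogonal. Chawin and Haviv (Electron.\ J.\ Comb.,~2022) proved that for every $k\geq 3$ this property is $\NP$-hard to decide over the reals and over finite fields, and suggested that it should be $\Pi_2$-hard.

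We determine the exact complexity in both cases. For every $k \geq 3$, and already for bipartite graphs, the problem is $\Pi_2$-complete over every finite field and $\AER$-complete over $\R$. Thus, deciding whether a bipartite graph is $3$-subspace choosable over $\R$ is as hard as deciding an arbitrary $\forall\exists$ sentence about real numbers. To our knowledge, this is the first natural $\AER$-complete problem whose input is just a graph.
\end{abstract}

\section{Introduction}

In {\em list coloring}, which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}, each vertex of a graph has its own set of permitted colors. A graph is {\em $k$-choosable} if it can be properly colored from any lists of size $k$. The definition quantifies first over lists and then over colorings, and the complexity of the problem reflects both quantifiers. For every fixed $k\geq 3$, deciding $k$-choosability of bipartite graphs is complete for the class $\Pi_2$ of the polynomial-time hierarchy~\cite{ERT,GT}.

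A second relative of graph coloring replaces colors by vectors. An {\em orthogonal representation}, a notion due to Lov\'asz~\cite{Lovasz}, gives the vertices nonzero vectors that are orthogonal along every edge. Finding the least dimension of such a representation is $\NP$-hard~\cite{Peeters}. Haynes, Park, Schaeffer, Webster, and Mitchell~\cite{Haynes} combined the two notions by letting subspaces play the role of lists.

\begin{definition}
Let $G=(V,E)$ be a graph, let $f:V\to\mathbb{N}$, and let $\F$ be a field. We call $G$ {\em $f$-subspace choosable} over $\F$ if for all $t$ and all subspaces $W_v\subseteq\F^t$ with $\dim W_v=f(v)$, there are nonzero vectors $x_v\in W_v$ such that $\langle x_u,x_v\rangle=0$ for all $uv\in E$. When $f$ is the constant $k$, we call $G$ {\em $k$-subspace choosable}.
\end{definition}

\noindent
In this paper $\F$ is always $\R$ or a finite field, and $\langle x,y\rangle=\sum_i x_iy_i$.

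The $2$-subspace choosable graphs are exactly the forests. This was shown in~\cite{Haynes} for $\R$, and by Chawin and Haviv~\cite{CH} for finite fields. For $k\geq 3$, Chawin and Haviv proved that recognizing $k$-subspace choosable bipartite graphs is $\NP$-hard. They observed that the gadgets of the classical reduction for list coloring cannot be reused, and designed a new gadget for an existential quantifier. They left $\Pi_2$-hardness as the expected strengthening, and we are not aware of later progress on it.

\subsection{Our Contribution}

Our first result confirms this expectation for finite fields.

\begin{theorem}\label{thm:finite}
For every integer $k\geq 3$ and every finite field $\F$, it is $\Pi_2$-complete to decide whether a given bipartite graph is $k$-subspace choosable over $\F$.
\end{theorem}

Over the reals much more is true. The class $\AER$ consists of the problems that reduce in polynomial time to deciding sentences $\forall a\in\R^n~\exists b\in\R^m~\psi(a,b)$, where $\psi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. It contains $\Pi_2$, the existential theory of the reals $\exists\R$, and the complementary class $\forall\R$. It was recently placed in the counting hierarchy~\cite{OpenAI,Meiburg}, but it is not known to lie in the polynomial-time hierarchy. Our main result is the following.

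\begin{theorem}\label{thm:real}
For every integer $k\geq 3$, it is $\AER$-complete to decide whether a given bipartite graph is $k$-subspace choosable over $\R$.
\end{theorem}

\noindent
In particular, the real problem is $\Pi_2$-hard, and it is strictly harder than list coloring unless $\AER=\Pi_2$. Both theorems also hold for general input graphs. Together with the characterization for $k=2$, they settle the complexity for every $k$ over all the fields covered by the hardness result of~\cite{CH}. Our results do not cover the complex field.

Few $\AER$-complete problems are known. They include surjectivity of rational functions~\cite{BC}, the Hausdorff distance of semialgebraic sets~\cite{JKM,SS}, the complement of an escape problem for linear dynamical systems~\cite{DCosta,SS}, and a variant of area-universality with some prescribed areas~\cite{DKMR}. Each has polynomials or numbers in its input. Dobbins, Kleist, Miltzow, and Rz\k{a}\.zewski~\cite{DKMR} proposed area-universality of plane graphs as a natural candidate with purely combinatorial input. Theorem~\ref{thm:real} shows that a previously studied graph property, with input of this kind, is complete for the class.

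To describe the proof, think of an {\em adversary} who picks the subspaces and a {\em chooser} who then picks the vectors. In effect, the adversary places an arbitrary bilinear form on each edge, independently of the other edges. Over $\R$, a winning move of the adversary still wins after a small perturbation. Hence no gadget can force two of these forms to be equal, or force any other exact relation among them. We obtain exact arithmetic in three steps.

First, we allow the chooser to select, after seeing the forms, which edges are in force. The adversary must then defeat many overlapping tests with the same forms. Over a finite field, the pigeonhole principle now gives Theorem~\ref{thm:finite}. Second, over $\R$ we build a {\em splitter}, a gadget whose tests force the adversary to cover the projective line by two sets. Third, we use splitters to force every gate in a large system to permit all that a single {\em master gate} permits. A generic master gate performs exact arithmetic in suitable coordinates, and this is enough to encode a $\forall\exists$ sentence.

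The first step rests on two lemmas of~\cite{CH}, which in turn build on~\cite{ERT,GT}. Doing arithmetic with projective configurations is an idea of von Staudt that underlies Mn\"ev's universality theorem~\cite{Mnev}, and the normal form of our gates is the theorem of Menelaus. The analysis of the splitter uses a ping-pong argument of the kind familiar from the study of M\"obius groups.

\subsection{Outline}

Section~\ref{sec:selection} introduces the selection problem and reduces it to subspace choosability. Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. Section~\ref{sec:gadgets} constructs gates and splitters, and Section~\ref{sec:real} uses them to prove Theorem~\ref{thm:real}.

\section{Subspace Choosability and Selection}\label{sec:selection}

The goal of this section is to replace subspace choosability by a more flexible problem.

\subsection{Bilinear Forms}

Given a subspace assignment, fix a basis of every subspace. The inner product then induces a bilinear form $B_{uv}$ on $\F^{f(u)}\times\F^{f(v)}$ for each edge $uv$. The next lemma, which uses private coordinates for the edges as in~\cite[Section~2]{CH}, shows that these forms are arbitrary.

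\begin{lemma}\label{lem:forms}
Every choice of bilinear forms on the edges of a graph $G$ arises in this way. Hence $G$ is $f$-subspace choosable over $\F$ if and only if, for every choice of forms $B_{uv}$, there are nonzero vectors $x_v\in\F^{f(v)}$ with $B_{uv}(x_u,x_v)=0$ for all edges $uv$.
\end{lemma}

\begin{proof}
Orient the edges, and regard the form of an edge $(u,v)$ as an $f(u)\times f(v)$ matrix $B_{uv}$. Take an ambient space with a block $\F^{f(v)}$ for each vertex $v$ and a block $\F^{f(v)}$ for each edge $(u,v)$. Embed $\F^{f(v)}$ in it by writing $x$ in the block of $v$ and in the blocks of the edges entering $v$, writing $B_{vw}^{T}x$ in the block of each edge $(v,w)$, and writing zeros elsewhere. The embeddings at the ends of an edge $(u,v)$ share only the block of that edge, so the inner product between them is $x_u^TB_{uv}x_v$.
\end{proof}

By Lemma~\ref{lem:forms}, $k$-subspace choosability is expressed by a $\forall\exists$ sentence over $\F$ of polynomial length. The problem thus belongs to $\Pi_2$ for finite $\F$ and to $\AER$ for $\F=\R$, and only hardness remains to be proved.

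\subsection{The Selection Problem}

\begin{definition}
A {\em network} consists of vertices $v$ with dimensions $f(v)\in\{2,3\}$ and of {\em links}. A link is either an {\em edge}, which has two distinct ends, at least one of dimension $2$, or a {\em pin}, which has a single end. A {\em form assignment} gives each edge $uv$ a bilinear form on $\F^{f(u)}\times\F^{f(v)}$ and each pin at $v$ a linear form on $\F^{f(v)}$. A {\em solution} of a set $S$ of links is a choice of nonzero vectors $x_v\in\F^{f(v)}$ at which the forms of all the links of $S$ vanish. If a solution exists, $S$ is {\em solvable}.
\end{definition}

\noindent
We use the same terms for the edges of an ordinary graph. Note that if two sets of links have solutions that agree at their common vertices, then their union is solvable.

\begin{definition}
An instance of the {\em selection problem} over $\F$ is a network together with a Boolean circuit that has one input for each link and possibly some auxiliary inputs. A set of links is {\em admissible} if the circuit accepts its indicator vector for some values of the auxiliary inputs. The instance is {\em positive} if for every form assignment over $\F$, some admissible set is solvable.
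\end{definition}

\begin{theorem}\label{thm:selection}
Let $k\geq3$, and let $\F$ be $\R$ or a finite field. The selection problem over $\F$ reduces in polynomial time to deciding whether a bipartite graph is $k$-subspace choosable over $\F$.
\end{theorem}

We need two results of Chawin and Haviv, valid for these fields. The first describes their $\exists$-graph, and is translated here to the language of forms by Lemma~\ref{lem:forms}.

\begin{lemma}[{\cite[Definition~6.1 and Lemma~6.4]{CH}}]\label{lem:exists}
For every $r\geq 1$, one can construct in time polynomial in $r$ a bipartite graph $H$ with dimensions in $\{2,3\}$ as follows. It consists of a vertex $\IN$ and two disjoint {\em branches} attached to it, with no edges between the branches. Each branch has $r$ vertices of dimension $2$ labelled $\OUT$, and all the $\OUT$ vertices lie on one side of the bipartition. Moreover:
\begin{enumerate}
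\item For every form assignment, every nonzero vector at $\IN$ extends to a solution on each branch.
\item For every form assignment and each branch, there is a nonzero vector at $\IN$ that, together with any nonzero vectors at the $\OUT$ vertices of this branch, extends to a solution on the branch.
\item There are a form assignment and nonzero vectors $\xi_o$, one for each $\OUT$ vertex $o$, such that every solution of $H$ has a branch in which every $\OUT$ vertex $o$ receives a multiple of $\xi_o$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Lemma~6.6]{CH}}]\label{lem:padding}
For every $k\geq 3$, deciding $f$-subspace choosability over $\F$ of bipartite graphs with $f:V\to\{2,3\}$ reduces in polynomial time to deciding $k$-subspace choosability over $\F$ of bipartite graphs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Convert the circuit in the standard way to a CNF formula with three literals per clause, repetitions allowed. Its variables include a variable $y_e$ for each link $e$, and the admissible sets are the sets $\{e : y_e \text{ is true}\}$ given by its satisfying assignments. Construct a graph $G$ with dimension function $f$ from the following parts.
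\begin{itemize}
\item The vertices of the network, with their dimensions and without their links.
\item For each variable $y$, a copy $H_y$ of $H$ whose branches are labelled by the literals $y$ and $\neg y$.
\item For each clause, a vertex of dimension $3$, joined to an $\OUT$ vertex in the branch of each of its three literals.
\item For each link $e$ with $d\in\{1,2\}$ ends, a vertex $a_e$ of dimension $d+1$, joined to the ends of $e$ and to an $\OUT$ vertex $o_e$ in the branch $\neg y_e$.
\end{itemize}
We take $r$ large enough that no $\OUT$ vertex is used twice. The graph is bipartite, with the network vertices and $\OUT$ vertices on one side, and the clause vertices and the vertices $a_e$ on the other. By Lemma~\ref{lem:padding}, it suffices to show that the instance is positive if and only if $G$ is $f$-subspace choosable.

Suppose that the instance is positive, and fix forms on $G$. For each literal $\ell$, fix a vector at $\IN$ as in Item~2 of Lemma~\ref{lem:exists} for the branch $\ell$, and extend it by Item~1 to the opposite branch. Call this the {\em standard choice} for $\ell$. The standard choice for $y_e$ gives $o_e$ a vector, which imposes one linear equation on $a_e$. Fix a $d$-dimensional subspace $Z_e$ of vectors satisfying this equation. Vectors at the $d$ ends of $e$ induce $d$ linear forms on $Z_e$. Let $B_e$ be their determinant in a fixed basis of $Z_e$. This is linear in each end of $e$, so $(B_e)$ is a form assignment for the network.

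Take an admissible set $S$ with a solution under $(B_e)$, and a satisfying assignment that defines $S$. Use this solution on the network vertices, and use the standard choice for every true literal. Within the graphs $H_y$, only the branches of true literals are left without vectors. If $e\in S$, then $B_e$ vanishes, so $Z_e$ contains a nonzero vector for $a_e$ compatible with all its neighbors. If $e\notin S$, then $o_e$ has no vector yet, so $a_e$ faces only $d$ equations and can be given a nonzero vector. Each clause vertex faces at most two equations, so it too can be given one. Each $\OUT$ vertex of a true branch has dimension $2$ and at most one neighbor outside its copy of $H$, so we can choose a vector for it that is compatible with that neighbor. Item~2 now completes the solution of $G$.

Conversely, suppose that no admissible set is solvable under some form assignment $(B_e)$. Put the forms of Item~3 on every $H_y$, and for each $\OUT$ vertex $o$ fix a linear form $\eta_o$ with $\eta_o(\xi_o)\neq0$. Give the $i$th edge $co$ of a clause vertex $c$ the form $\eta_o(x_o)\cdot(x_c)_i$. For a link $e$ with $d$ ends, write $z$ for the vector at $a_e$, and give $a_eo_e$ the form $\eta_{o_e}(x_{o_e})\cdot z_{d+1}$. If $e$ is a pin at $v$, give $va_e$ the form $B_e(x_v)\cdot z_1$. If $e=uv$ is an edge, then $B_e$ has rank at most $2$, so $B_e=\alpha_1(x_u)\beta_1(x_v)+\alpha_2(x_u)\beta_2(x_v)$ for some linear forms $\alpha_i,\beta_i$. In this case, give $ua_e$ and $va_e$ the forms
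\[\alpha_1(x_u)z_1+\alpha_2(x_u)z_2 \qquad\text{and}\qquad \beta_2(x_v)z_1-\beta_1(x_v)z_2 .\]
In both cases, $B_e$ vanishes in any solution of $G$ with $z_{d+1}=0$.

Assume that $G$ has a solution. In each $H_y$ pick a branch as in Item~3, and declare its literal false. Every clause has a true literal, since otherwise its vertex would receive the zero vector. If $y_e$ is true, then $x_{o_e}$ is a multiple of $\xi_{o_e}$, so $z_{d+1}=0$ and $B_e$ vanishes. Thus an admissible set is solvable, a contradiction.
\end{proof}

\section{Completeness over Finite Fields}\label{sec:finite}

With selection available, a universal Boolean quantifier comes from counting the points of the projective line.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $q=|\F|$. We reduce the $\Pi_2$-complete problem of deciding sentences $\forall x\in\{0,1\}^n~\exists y\in\{0,1\}^m~\phi(x,y)$ to the selection problem, and then apply Theorem~\ref{thm:selection}.

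The network has vertices $v_1,\dots,v_n$ of dimension $2$, each with $q+2$ pins numbered $1,\dots,q+2$. A set $S$ with exactly two pins at every vertex defines a vector $x(S)\in\{0,1\}^n$, whose $i$th entry is $1$ precisely when the pins of $S$ at $v_i$ are $1$ and $2$. The admissible sets are the sets $S$ of this kind for which $\phi(x(S),y)$ holds for some $y$.

Suppose that the sentence is true. Each linear form on $\F^2$ vanishes at one or more of the $q+1$ points of the projective line. So under any form assignment, some two pins at each vertex have a common zero. These pairs form a solvable admissible set.

Suppose that the sentence fails at $x$. At $v_i$, assign nonzero forms to the pins so that exactly one pair has a common zero, namely $\{1,2\}$ if $x_i=1$ and $\{1,3\}$ if $x_i=0$. The only solvable set $S$ with two pins at every vertex has $x(S)=x$, so it is not admissible.
\end{proof}

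\section{Gadgets over the Reals}\label{sec:gadgets}

From now on $\F=\R$. This section presents the two gadgets of the main reduction.

Let $\PP=\R\cup\{\infty\}$ be the projective line, with $|\infty|=\infty$. A {\em coordinate} on a vertex of dimension $2$ is a choice of basis, and a nonzero vector $(s,r)$ has the {\em value} $t=s/r\in\PP$. Coordinates differ by M\"obius transformations. A nonzero form on a pin at such a vertex prescribes its value. A nonsingular form on an edge between two such vertices says that one value is a given M\"obius transformation of the other, and every M\"obius transformation arises in this way.

Equations such as $t_1t_2t_3=1$, $t_1t_2=t_3$, and $t_1+t_2=t_3$ are read on $\PP$ by writing $t_i=s_i/r_i$ and clearing denominators. Thus $0\cdot\infty$ and $\infty+\infty$ may take any value, and all other products and sums have their usual single value.

Solutions can be taken to consist of unit vectors. By compactness, the form assignments under which a given set is solvable therefore form a closed set. We call a form assignment {\em generic} if its coefficients are algebraically independent over $\mathbb{Q}$. Generic assignments are dense.

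\subsection{Gates}

A {\em gate} is a vertex of dimension $3$ with an edge to each of three vertices of dimension $2$, called its {\em ports}. A set of links {\em imposes} a relation on some vertices of dimension $2$ if the values satisfying the relation are exactly those that extend to a solution of the set. We will use the three relations
\begin{equation}\label{eq:relations}
R:~t_1t_2t_3=1,\qquad R_2:~t_1=1-\frac1{t_2},\qquad R_3:~t_1=\frac{1}{1+t_3}.
\end{equation}

\begin{lemma}\label{lem:gate}
Consider a gate $w$ with ports $u_1,u_2,u_3$, possibly with a pin at $w$.
\begin{enumerate}
\item For every form assignment, any values at two ports extend to a solution of the three edges.
\item For every generic form assignment, there are coordinates on the ports in which the three edges impose $R$ and, if the pin is present, the pin together with $wu_1$ and $wu_j$ imposes $R_j$ for $j=2,3$.
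\item For any given coordinates on the ports, there are forms with the properties in Item~2, and there are forms for which the three edges impose $t_1+t_2=t_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~1, the two ports impose two equations on the vector at $w$, and this vector then imposes one equation on the third port.

The form of $wu_i$ is a linear map $L_i$ from $\R^2$ to the space of linear forms on $\R^3$. Three linear forms on $\R^3$ have a common nonzero root if and only if their determinant vanishes. Generically, the images of $L_1,L_2,L_3$ are planes with trivial common intersection. They are then spanned by $\{Y,Z\}$, $\{Z,X\}$, and $\{X,Y\}$, respectively, for some basis $X,Y,Z$. A generic pin has three nonzero coefficients in this basis, so after rescaling the basis its form is $X+Y-Z$. Choose coordinates on the ports in which the maps $L_i$ are
\[ r_1Y-s_1Z,\qquad r_2Z-s_2X,\qquad r_3X-s_3Y. \]
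Their determinant is $r_1r_2r_3-s_1s_2s_3$, which gives $R$. Replacing the third or the second of them by the pin gives the determinant $s_1s_2-r_1(s_2-r_2)$ or $s_1(s_3+r_3)-r_1r_3$, and thus $R_2$ or $R_3$. This proves Item~2 and the first part of Item~3. For the second part, use
\[ r_1X-s_1Z,\qquad r_2Y-s_2Z,\qquad r_3(X+Y)-s_3Z,\]
whose determinant is $s_1r_2r_3+r_1s_2r_3-r_1r_2s_3$.
\end{proof}

\noindent
Since the coordinates in Item~3 are arbitrary, a gate can also impose any relation obtained from these by applying a M\"obius transformation to each value.

\subsection{Splitters}

\begin{definition}[Splitter]
Let $\lambda$ be a vertex of dimension $2$. A {\em splitter} at $\lambda$ consists of the following links, all of whose ends other than $\lambda$ are new vertices.
\begin{itemize}
\item The edges of a gate $w$ with ports $u_1,u_2,u_3$ and of a gate $w'$ with ports $u'_1,u'_2,u'_3=\lambda$.
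\item Edges $hu_i$ and $h'u'_i$ for $i=1,2,3$, where $h$ and $h'$ have dimension $2$.
\item A pin $p$ at $u_3$, a pin $p'$ at $\lambda$, and edges $g_1=u_1u'_1$, $g_2=u_2u'_2$, and $g_3=u'_1u'_2$.
\end{itemize}
\begin{center}
\begin{tikzpicture}[v/.style={draw,circle,inner sep=0pt,minimum size=6.5mm},font=\small]
\node[v] (h) at (-5.4,0) {$h$};
\node[v] (c) at (-3.8,0) {$u_3$};
\node[v,fill=gray!20] (w) at (-2.4,0) {$w$};
\node[v] (a) at (-1.2,1.3) {$u_1$};
\node[v] (b) at (-1.2,-1.3) {$u_2$};
\node[v] (H) at (5.4,0) {$h'$};
\node[v] (C) at (3.8,0) {$\lambda$};
\node[v,fill=gray!20] (W) at (2.4,0) {$w'$};
\node[v] (A) at (1.2,1.3) {$u'_1$};
\node[v] (B) at (1.2,-1.3) {$u'_2$};
\draw (w)--(a) (w)--(b) (w)--(c) (h)--(c) (W)--(A) (W)--(B) (W)--(C) (H)--(C);
\draw (h) to[bend left=25] (a);
\draw (h) to[bend right=25] (b);
\draw (H) to[bend right=25] (A);
\draw (H) to[bend left=25] (B);
\draw (a)--node[above]{$g_1$}(A);
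\draw (b)--node[below]{$g_2$}(B);
\draw (A)--node[left]{$g_3$}(B);
\draw (c)--(-3.8,-0.7) node[right]{$p$};
\draw (C)--(3.8,-0.7) node[left]{$p'$};
\end{tikzpicture}
\end{center}
Let $\Gamma$ and $\Gamma'$ be the edge sets of the two gates, and put $C_i=\Gamma\cup\{hu_j: j\neq i\}$ and $C'_i=\Gamma'\cup\{h'u'_j: j\neq i\}$. The two {\em sides} of the splitter are $A_0=C'_3$ and $A_1=\Gamma'\cup\{g_3\}$. Its five {\em checks} are
\begin{gather*}
T_1=C_1\cup C'_1\cup\{g_1\},\qquad T_2=C_2\cup C'_2\cup\{g_2\},\qquad T_3=C_3\cup\{p\},\\
T_4=\Gamma\cup\Gamma'\cup\{p,p',g_1,g_2\},\qquad T_5=A_1\cup\{p'\}.
\end{gather*}
We say that a set of links {\em accepts} a value of a vertex if it has a solution with that value.
\end{definition}

The next lemma says that the adversary must cover $\PP$ by the two sides, but may choose where to cut it.

\begin{lemma}\label{lem:splitter}
A splitter at $\lambda$ has the following properties.
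\begin{enumerate}
\item If the form assignment is generic and no check is solvable, then every value of $\lambda$ is accepted by $A_0$ or by $A_1$.
\item For every coordinate on $\lambda$ and every $\delta>0$, there are forms on the splitter for which no check is solvable, $A_0$ imposes $|\lambda|\leq\delta$, and $A_1$ imposes $|\lambda|\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP_-=[-\infty,0]$ and $\PP_+=[0,\infty]$, regarded as closed arcs of the circle $\PP$.

For Item~1, note that by genericity every edge between vertices of dimension $2$ gives a M\"obius transformation. Take coordinates in which $\Gamma$ imposes $R$, and any coordinate on $h$. After replacing some $t_i$ by $-t_i$, all three edges $hu_i$ preserve orientation, and $\Gamma$ imposes $t_1t_2t_3=\pm1$. If the sign is positive, replace every $t_i$ by $-1/t_i$, which preserves orientation. We may thus assume that $\Gamma$ imposes
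\[t_1t_2t_3=-1,\]
and that the edges at $h$ preserve orientation. Do the same for $\Gamma'$ and $h'$.

When one port of either gate has a value $t\notin\{0,\infty\}$, the other two ports are related by the map $z\mapsto-1/(tz)$. This map reverses orientation if $t<0$ and preserves it if $t>0$. An orientation-reversing homeomorphism of the circle has a fixed point, and the set of accepted values is closed. We conclude the following.
\begin{enumerate}
\item[(a)] $C_i$ accepts every value in $\PP_-$ at $u_i$, and $C'_i$ accepts every value in $\PP_-$ at $u'_i$.
\item[(b)] At $\lambda$, the side $A_1$ accepts every value in $\PP_-$ if $g_3$ preserves orientation, and every value in $\PP_+$ if $g_3$ reverses it.
\end{enumerate}

Let $m$ and $m'$ be the values prescribed by $p$ and $p'$. As $T_3$ is unsolvable, (a) gives $0<m<\infty$. As $T_1$ and $T_2$ are unsolvable, (a) also shows that each of $g_1$ and $g_2$, traversed in either direction, maps $\PP_-$ into $\PP_+$.

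Suppose that $0<m'<\infty$. Then each gate, with its pin, maps $\PP_+$ to $\PP_-$. Follow the cycle $u_1,u_2,u'_2,u'_1,u_1$ through $w,g_2,w',g_1$. The four maps take
\[\PP_+\to\PP_-\to\PP_+\to\PP_-\to\PP_+ .\]
Their composition maps a closed arc continuously into itself, so it has a fixed point. This gives a solution of $T_4$, a contradiction. Hence $m'\in\PP_-$. Since $T_5$ is unsolvable, (b) shows that $g_3$ reverses orientation. So $A_1$ accepts all of $\PP_+$, while $A_0$ accepts all of $\PP_-$ by~(a).

For Item~2, we may change the coordinate on $\lambda$ by a M\"obius transformation, so it suffices to make $A_0$ and $A_1$ impose $\lambda\in\PP_-$ and $\lambda\in\PP_+$, respectively. Write $t_i$ and $t'_i$ for the values at $u_i$ and $u'_i$. Let both gates impose that the product of their values is $-1$, let the edges at $h$ and $h'$ impose equality, and let the pins prescribe $m=1$ and $m'=-1$. Put $\tau(t)=(t-2)/(2t-1)$, and let $g_1,g_2,g_3$ impose, respectively,
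\[ t'_1=\tau(t_1),\qquad t'_2=1/\tau(t_2),\qquad t'_2=-t'_1 .\]
Now $C_i$ accepts $t$ at $u_i$ if and only if $z^2t=-1$ for some $z\in\PP$, that is, if and only if $t\in\PP_-$. The same holds for $C'_i$, and similarly $A_1$ accepts exactly $\PP_+$ at $\lambda$. So the sides are as required, and $T_3$ and $T_5$ are unsolvable. Both $\tau$ and $1/\tau$ map $\PP_-$ onto $[\frac12,2]$, so $T_1$ and $T_2$ are unsolvable. Finally, a solution of $T_4$ would have $t_2=-1/t_1$ and $t'_2=1/t'_1$. The latter gives $\tau(t_2)=\tau(t_1)$, so $t_1=-1/t_1$, which is impossible in $\PP$.
\end{proof}

\section{Completeness over the Reals}\label{sec:real}

We first show that the three relations in~\eqref{eq:relations} can express every $\forall\exists$ sentence. We then encode systems of these relations in the selection problem.

\subsection{Projective Systems}

\begin{definition}
A {\em projective system} has finitely many variables ranging over $\PP$. Each variable has a {\em type} in $\{1,2,3\}$, and some variables are designated as {\em parameters}. The constraints have the forms $R(x,y,z)$, $R_2(x,y)$, and $R_3(x,z)$, where $x,y,z$ are variables of types $1,2,3$, respectively. The system is {\em total} if every assignment of values to the parameters extends to a solution.
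\end{definition}

\begin{lemma}\label{lem:total}
It is $\AER$-hard to decide whether a projective system is total.
\end{lemma}

We rely on the following result of Schaefer and \v{S}tefankovi\v{c}, who build on work of Jungeblut, Kleist, and Miltzow~\cite{JKM}. It is the complementary form of the identity $\Sigma_2\R=\mathrm{bc}\text{-}\Sigma_2^{<}\R$ in the corrected version of~\cite{SS}.

\begin{theorem}[\cite{SS}]\label{thm:compact}
It is $\AER$-complete to decide sentences
\[\forall a\in[-1,1]^n~\exists b\in[-1,1]^m~\psi(a,b),\]
where $\psi$ is built using $\wedge$ and $\vee$ from inequalities $T\geq0$, and each $T$ is a term in the variables and the symbols $0,1,+,-,\cdot$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
We transform such a sentence in three stages. The first two are routine and add only existential variables.

First, replace $\wedge$ and $\vee$ by $\min$ and $\max$, so that $\psi$ becomes a single inequality $T\geq0$. If $T$ has length $L$, then all its subterms take values in $[-2^L,2^L]$. Introduce a variable for each subterm. Express $w=\max(u,v)$ by $(w-u)(w-v)=0$, $w-u=s^2$, and $w-v=(s')^2$, with new variables $s,s'$. Treat $\min$ symmetrically, and replace $T\geq0$ by $T=s^2$ with another new variable. All the new variables may be confined to $[-2^L,2^L]$. After an affine change of each variable, all variables range over $[0,1]$, and $\psi$ is a conjunction of equations of degree at most $2$ with integer coefficients.

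Second, we pass to constraints of the forms $w=uv$ and $w=1-u$, still with all variables in $[0,1]$. The constraint $\theta=1-\theta$ defines $\theta=\frac12$. For $u,v,w\in[0,1]$, we have $w=u+v$ if and only if $u=tw$ and $v=(1-t)w$ for some $t\in[0,1]$, so addition is available. Write each equation as $P=Q$, where $P$ and $Q$ are nonzero and have nonnegative integer coefficients, and divide by a power of $2$ larger than the sum of these coefficients. By binary expansion, each side is a sum of polynomially many terms $\theta^j\cdot(\text{monomial})$ with $j\geq1$. All the partial sums lie in $[0,1]$, so both sides can be computed by the permitted constraints. Two variables $u,v$ are equated by $w=1-u$ and $w=1-v$. Denote the resulting sentence by $\Psi$.

Third, we build the projective system. To obtain constants, take variables $x_0,x_1$ of type $1$, variables $y_\infty,y_1$ of type $2$, variables $z_\infty,z_1$ of type $3$, and parameters $\beta$ and $\gamma$ of types $2$ and $3$. Impose
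\[R_3(x_0,z_\infty),\quad R(x_0,\beta,z_\infty),\quad R(x_0,y_\infty,\gamma),\quad R_2(x_0,y_1),\quad R_2(x_1,y_\infty),\quad R(x_1,y_1,z_1).\]
For all $\beta$ and $\gamma$, these constraints hold when each of the six variables equals its subscript. For $\beta=\gamma=1$ this is the only solution. Indeed, the first two constraints give $1+z_\infty=1/x_0=z_\infty$, so $z_\infty=\infty$ and $x_0=0$, and the other four then determine $y_\infty,y_1,x_1,z_1$ in turn.

For each variable $v$ of $\Psi$, take three variables $v,\rho_v,\sigma_v$ of type $1$. For each of these variables $u$, add $u'$ of type $2$ and $u''$ of type $3$, with the constraints $R(u,u',z_1)$ and $R(u,y_1,u'')$. When $y_1=z_1=1$, these say that $u'=u''=1/u$. Then
\[R(w,u',v''),\qquad R_2(w,u'),\qquad R_3(w,u'')\]
express $w=uv$, $w=1-u$, and $w=u/(1+u)$, respectively. Use them to impose all the constraints of $\Psi$, and also $\sigma_v=\rho_v\cdot\rho_v$ and $v=\sigma_v/(1+\sigma_v)$ for every variable $v$ of $\Psi$. The last two make $v$ a function of $\rho_v$ whose range is exactly $[0,1]$. The parameters are $\beta$, $\gamma$, and the variables $\rho_v$ for which $v$ is universally quantified.

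If $\Psi$ is true, then any values of the parameters extend to a solution in which the six constants equal their subscripts. If $\Psi$ is false, set $\beta=\gamma=1$ and let the other parameters encode a counterexample. Any extension to a solution would satisfy the constraints of $\Psi$ within $[0,1]$, so none exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

By Theorem~\ref{thm:selection} and Lemma~\ref{lem:total}, the following statement completes the proof.

\begin{theorem}\label{thm:replicas}
From a projective system $\Sigma$, one can construct in polynomial time an instance of the selection problem over $\R$ that is positive if and only if $\Sigma$ is total.
\end{theorem}

We denote the sides of a splitter at a vertex $v$ by $A_0(v)$ and $A_1(v)$. The network has three parts.

\paragraph{The master gate.} This is a gate $W$ with ports $U_1,U_2,U_3$, a pin at $W$, and a splitter at each $U_i$.

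\paragraph{The variables.} Each variable $x$ of type $i$ is a vertex of dimension $2$, joined to $U_i$ by an edge called its {\em probe}. Each parameter also has a pin. For a constraint $c$, let $M_c$ consist of the probes of its variables and of the links at $W$ that correspond to its relation. These are the three edges of $W$ in the case of $R$, and the pin at $W$ with the edges $WU_1$ and $WU_j$ in the case of $R_j$.

\paragraph{The replicas.} Each constraint has several {\em replicas}. A replica $\pi$ has a new vertex $\lambda_\pi$ of dimension $2$ with a splitter at it, and one or two new gates, whose edges form a set $K_\pi$. It is also associated with a set $D_\pi$ of links from the splitters of the master gate.
\begin{itemize}
\item A constraint $R(x_1,x_2,x_3)$ has six replicas, one for each pair $\{i,j\}\subset\{1,2,3\}$ and each bit $b\in\{0,1\}$. Let $l$ be the third index. The replica has a further new vertex $\mu_\pi$ of dimension $2$, a gate with ports $x_i,x_j,\mu_\pi$, and a gate with ports $\mu_\pi,x_l,\lambda_\pi$. We put $D_\pi=A_b(U_i)\cup A_b(U_j)$.
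\item A constraint $R_j(x_1,x_j)$ has two replicas, one for each bit $b\in\{0,1\}$. The replica has a gate with ports $x_1,x_j,\lambda_\pi$. We put $D_\pi=A_b(U_1)$.
\end{itemize}
Informally, $\lambda_\pi$ measures the error in the constraint, and its splitter separates small errors from large ones. The set $D_\pi$ confines the inputs to a region in which the error is well defined.

\medskip
The admissible sets are of three kinds.
\begin{enumerate}
\item[(I)] The five checks of each splitter.
\item[(II)] For each constraint $c$ and each replica $\pi$ of $c$, the set $M_c\cup D_\pi\cup K_\pi\cup A_1(\lambda_\pi)$.
\item[(III)] Every set that consists of the pins of all the parameters and, for each constraint, of $K_\pi\cup A_0(\lambda_\pi)$ for one of its replicas $\pi$.
\end{enumerate}
The network and a circuit recognizing these sets can be constructed in polynomial time. Theorem~\ref{thm:replicas} follows from the next two claims.

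\begin{claim}
If $\Sigma$ is total, then the instance is positive.
\end{claim}

\begin{proof}
The form assignments under which some admissible set is solvable form a closed set, so it suffices to consider a generic one. Assume that no set of kind (I) or (II) is solvable. We will solve a set of kind (III).

By Lemma~\ref{lem:gate}, there are coordinates on $U_1,U_2,U_3$ in which the links at $W$ impose $R$, $R_2$, and $R_3$. Each probe has a nonsingular form, so we can choose coordinates on the variables in which all the probes impose equality. The pins prescribe values for the parameters. Extend these values to a solution of $\Sigma$, and place it on the variable vertices.

Fix a constraint $c$. Copying the values of its variables to the corresponding ports $U_i$ gives a solution of $M_c$. By Item~1 of Lemma~\ref{lem:splitter}, the value at each of these ports is accepted by one side of the splitter there. If $c$ has three variables, two of the ports are accepted by sides with the same index $b$. In all cases, therefore, $c$ has a replica $\pi$ for which our solution extends to $M_c\cup D_\pi$.

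By Item~1 of Lemma~\ref{lem:gate}, applied to each gate of $\pi$ in turn, the values of the variables also extend to a solution of $K_\pi$. If $A_1(\lambda_\pi)$ accepted the resulting value of $\lambda_\pi$, these solutions would combine to a solution of a set of kind (II). So, by Lemma~\ref{lem:splitter}, that value is accepted by $A_0(\lambda_\pi)$.

We have shown that for each constraint, the values of the variables extend to a solution of $K_\pi\cup A_0(\lambda_\pi)$ for some replica $\pi$. For different constraints, these sets share only variable vertices. The solutions thus combine to a solution of a set of kind (III).
\end{proof}

\begin{claim}
If $\Sigma$ is not total, then the instance is not positive.
\end{claim}

\begin{proof}
Fix values of the parameters that do not extend to a solution of $\Sigma$, and fix a coordinate on every vertex of dimension $2$. For $\eps>0$, define a form assignment as follows.

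The links at $W$ impose $R$, $R_2$, and $R_3$, the probes impose equality, and the pins of the parameters prescribe the fixed values. The splitters get the forms from Item~2 of Lemma~\ref{lem:splitter}, with $\delta=1$ at the vertices $U_i$ and with $\delta=\eps$ at the vertices $\lambda_\pi$. Put $\iota_0(t)=t$ and $\iota_1(t)=1/t$, so that $A_b(U_i)$ imposes $|\iota_b(U_i)|\leq1$. In the replica of $R(x_1,x_2,x_3)$ with indices $i,j,l$ and bit $b$, let the two gates impose
\begin{equation}\label{eq:ternary}
\mu_\pi=\iota_b(x_i)\cdot\iota_b(x_j)\qquad\text{and}\qquad \mu_\pi=\lambda_\pi+\frac{1}{\iota_b(x_l)} .
\end{equation}
Write $R_j$ as $x_1=\varphi_j(x_j)$, where $\varphi_j$ is a M\"obius transformation. In the replica of $R_j(x_1,x_j)$ with bit $b$, let the gate impose
\begin{equation}\label{eq:binary}
\iota_b(x_1)=\lambda_\pi+\iota_b(\varphi_j(x_j)).
\end{equation}
All of this is possible by Item~3 of Lemma~\ref{lem:gate}. Note that $R$ is unchanged when all three of its arguments are inverted, so it is equivalent to $\iota_b(x_i)\cdot\iota_b(x_j)=1/\iota_b(x_l)$.

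No set of kind (I) is solvable, by Lemma~\ref{lem:splitter}. Suppose that a set of kind (II) has a solution. Because of $M_c$, the values of the variables satisfy $c$. If $c$ has three variables, then $D_\pi$ forces $\iota_b(x_i)$ and $\iota_b(x_j)$ to be finite. Their product is then a single finite number, equal to both $\mu_\pi$ and $1/\iota_b(x_l)$, and \eqref{eq:ternary} gives $\lambda_\pi=0$. If $c$ has two variables, then $D_\pi$ forces $\iota_b(x_1)=\iota_b(\varphi_j(x_j))$ to be finite, and \eqref{eq:binary} gives $\lambda_\pi=0$. But $A_1(\lambda_\pi)$ imposes $|\lambda_\pi|\geq\eps$. So no set of kind (II) is solvable.

Finally, suppose that for every $\eps>0$ some set of kind (III) is solvable. There are finitely many such sets, so one of them is solvable along a sequence $\eps\to0$. In these solutions, $|\lambda_\pi|\leq\eps$ for all the selected replicas $\pi$. The forms on the sets $K_\pi$ and on the pins of the parameters do not depend on $\eps$. By compactness, these links have a common solution in which $\lambda_\pi=0$ for every selected $\pi$. With $\lambda_\pi=0$, the equations \eqref{eq:ternary} and \eqref{eq:binary} imply the corresponding constraints, also when some values are infinite. We obtain a solution of $\Sigma$ with the fixed values of the parameters, a contradiction. Hence, for some $\eps>0$, no admissible set is solvable.
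\end{proof}

This proves Theorem~\ref{thm:replicas}, and with it Theorem~\ref{thm:real}.

\begin{thebibliography}{99}

\bibitem{BC} P.~B\"urgisser and F.~Cucker. Exotic quantifiers, complexity classes, and complete problems. {\em Found. Comput. Math.}, 9(2):135--170, 2009.

\bibitem{CH} D.~Chawin and I.~Haviv. On the subspace choosability in graphs. {\em Electron. J. Comb.}, 29(2):P2.20, 2022. Numbering follows arXiv:2110.00983.

\bibitem{DCosta} J.~D'Costa, E.~Lefaucheux, E.~Neumann, J.~Ouaknine, and J.~Worrell. On the complexity of the escape problem for linear dynamical systems over compact semialgebraic sets. In {\em Proc. MFCS}, 2021.

\bibitem{DKMR} M.~G. Dobbins, L.~Kleist, T.~Miltzow, and P.~Rz\k{a}\.zewski. Completeness for the complexity class $\forall\exists\R$ and area-universality. {\em Discrete Comput. Geom.}, 70, 2023. arXiv:1712.05142.

\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor. Choosability in graphs. {\em Congr. Numer.}, 26:125--157, 1980.

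\bibitem{GT} S.~Gutner and M.~Tarsi. Some results on $(a:b)$-choosability. {\em Discrete Math.}, 309(8):2260--2270, 2009.

\bibitem{Haynes} G.~Haynes, C.~Park, A.~Schaeffer, J.~Webster, and L.~H. Mitchell. Orthogonal vector coloring. {\em Electron. J. Comb.}, 17(1):R55, 2010.

\bibitem{JKM} P.~Jungeblut, L.~Kleist, and T.~Miltzow. The complexity of the Hausdorff distance. {\em Discrete Comput. Geom.}, 71, 2024. arXiv:2112.04343.

\bibitem{Lovasz} L.~Lov\'asz. On the Shannon capacity of a graph. {\em IEEE Trans. Inform. Theory}, 25(1):1--7, 1979.

\bibitem{Meiburg} A.~Meiburg. $\exists\R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

\bibitem{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In {\em Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math.~1346, pages 527--543. Springer, 1988.

\bibitem{OpenAI} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, \url{github.com/openai/math}, October 2026.

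\bibitem{Peeters} R.~Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. {\em Combinatorica}, 16(3):417--431, 1996.

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Beyond the existential theory of the reals. {\em Theory Comput. Syst.}, 68, 2024. Corrected version: arXiv:2210.00571.

\bibitem{Vizing} V.~G. Vizing. Coloring the vertices of a graph in prescribed colors (in Russian). {\em Diskret. Analiz}, 29:3--10, 1976.

\end{thebibliography}

\end{document}
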